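\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof that Sequential Cursed Equilibria Exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of \citet{CL} that every finite game has a sequential cursed equilibrium. The proof applies Brouwer's theorem to a cube of action values, and also covers the partially cursed and causal versions of the concept.
\end{abstract}

\section{Introduction}

A cursed player knows how often her opponents take each action, but ignores how those actions depend on their information \citep{ER}. \citet{CL} carry this idea to extensive games. In their \textbf{sequential cursed equilibrium (SCE)}, a player forms a fresh conjecture at each of her information sets, from the frequencies of play conditional on getting there. She then takes the first step of a plan that is optimal against that conjecture. Their main general result is that every finite game has an SCE.

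We give a simpler proof of this result. Its only outside ingredient is Brouwer's theorem: every continuous map from a finite-dimensional closed cube to itself has a fixed point.

Two features of SCE obstruct a direct fixed-point argument. For the first, suppose that nature picks one of two equally likely states. A seller sees the state, and offers to trade with probability $q_1$ in the first state and $q_2$ in the second. A buyer moves only after an offer, and does not see the state. Her conjecture gives the first state probability $q_1/(q_1+q_2)$, which has no limit as $(q_1,q_2)\to(0,0)$. Thus conjectures do not extend continuously to the boundary of the strategy space. The second feature is that a player may abandon her plan when her conjecture changes. An equilibrium must therefore specify a separate continuation plan at every information set.

Cohen and Li deal with these features by requiring all strategies, and all continuation plans, to give every action probability at least $\varepsilon$. They obtain a fixed point of a constrained best-response correspondence, and then show that the constrained plans converge to optimal plans as $\varepsilon$ vanishes.

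Our proof keeps track of one number for each action:
\begin{quotation}
\noindent The \textbf{value} of an action is the most that the player can expect by taking it and then continuing as she likes, with her current conjecture about the others held fixed.
\end{quotation}
Guess a vector $x$ of values. Play each action with probability proportional to the exponential of $k$ times its guessed value, and compute the values that result. This is a continuous map from a cube to itself, because every guess leads to fully mixed play. Take a fixed point for each $k$, and let $k$ grow. Only actions of highest value survive. Continuation plans are then chosen once, after the limit has been taken, so they never need to be perturbed or shown to converge. Table~\ref{tab:compare} compares the two arguments.

\begin{table}[h]
\caption{Two proofs of existence.}\label{tab:compare}
\begin{center}
\small
\begin{tabular}{l|ll}
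 & \citet[Appendix A.3]{CL} & This paper\\
\hline
Domain & $\varepsilon$-constrained strategy profiles & one cube\\
Fixed point & Kakutani, for a correspondence & Brouwer, for an explicit map\\
To be checked & convex values; closed graph, by Berge's theorem & continuity\\
Plans & a constrained optimum for each $\varepsilon$ & chosen once\\
Limit optimality & Berge's theorem again & $e^{-kt}\to0$ for $t>0$
\end{tabular}
\end{center}
\end{table}

The tools come from earlier work. \citet{MP95,MP98} obtain Nash and sequential equilibria as limits of logit responses; see also \citet{Turocy}. \citet{CMS} study logit fixed points in a space of payoff estimates. The theorems of McKelvey and Palfrey do not apply to SCE, since their agents evaluate an action against actual play, including their own future play. What we add is the observation that the values above reduce SCE to a problem that their method solves. Like Cohen and Li, we must also check that a limiting conjecture does not rule out the information set at which it is held. The estimate for this is theirs, and Lemma~\ref{lem:reach} proves it in a uniform form.

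\citet{FLP25} propose a different extension of cursed equilibrium to dynamic games, which \citet{FLP23} compare with SCE. We know of no earlier existence proof for SCE other than the original one.

Section~\ref{sec:def} recalls the definitions and states the theorem, and Section~\ref{sec:proof} contains the whole proof. The same argument gives existence under partial cursedness (Section~\ref{sec:partial}) and for causal SCE (Appendix~\ref{app:causal}), two results whose proofs Cohen and Li omit. Section~\ref{sec:discussion} comments on the scope of the method.

\section{Definitions and results}

\subsection{Definition of sequential cursed equilibrium}\label{sec:def}

The concepts in this subsection are those of \citet{CL}, in lighter notation.

Fix a finite extensive game with players $N$ and histories $H$. Player $n$ has information sets $\mathcal I_n$, and $\mathcal I_N\equiv\bigcup_{n\in N}\mathcal I_n$. The menu of actions at $I$ is $A(I)$. Action $a$ at history $h$ leads to the history $(h,a)$, and for a set of histories $F$ we write $Fa\equiv\{(h,a):h\in F\}$. Nature has singleton information sets and a fixed, fully mixed strategy.

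A \textbf{profile} $\sigma$ consists of nature's strategy and a behavior strategy for each player. It plays the distribution $\sigma(I)$ at $I$, giving probability $\sigma(a,I)$ to action $a$, and it induces a distribution $\mu[\sigma]$ over terminal histories. Inside $\mu$, a history or a set of histories stands for the event that play passes through it. Player $n$'s expected payoff when play starts at $h$ is $u_n(h,\sigma)$. We rescale payoffs to lie in $[0,1]$, which affects none of the optimality conditions below.

When player $n$ moves at $h$, her \textbf{experience} is the ordered list of her earlier information sets on the path to $h$, together with the actions she took there. We assume \textbf{perfect recall}: all histories in an information set have the same experience. In particular, no path meets an information set twice.

Call a partition of the non-terminal histories \textbf{valid} if it could serve as the information partition. That is, each cell has one mover and one menu, nature's cells are singletons, and perfect recall holds.

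\begin{proposition}[{\citealp[Theorem 2.1]{CL}}]\label{prop:coarse}
Among the valid partitions there is a coarsest one.
\end{proposition}

This proposition is needed only to state the definition; Appendix~\ref{app:coarse} gives a brief proof. The cells of the coarsest valid partition are the \textbf{coarse sets}, and $F(J)$ is the coarse set containing information set $J$.

Two information sets are \textbf{compatible} if some path meets both. A \textbf{partial strategy at $I$} specifies a mover's behavior at those of her information sets that are compatible with $I$. For $I\in\mathcal I_n$, we call a partial strategy $s$ of player $n$ a \textbf{plan}, and we call a list $c$ of partial strategies for nature and the other players a \textbf{forecast}. Together they determine the probability of every path through $I$. The pair $(s,c)$ is a \textbf{conjecture} at $I$ if $\mu[s,c](I)>0$. An \textbf{assessment} consists of a profile $\sigma$ and a conjecture $(s^I,c^I)$ at each $I\in\mathcal I_N$.

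\begin{definition}\label{def:plausible}
An assessment is \textbf{cursed-plausible} if the following hold at each $I\in\mathcal I_N$.
\begin{enumerate}
\item The plan $s^I$ \textbf{leads to $I$}: it takes each action in the experience of $I$ with probability one.
\item For each $J$ in the domain of $c^I$ and each $a\in A(J)$,
\begin{equation}\label{eq:frequency}
c^I(a,J)=\mu[\sigma]\bigl(F(J)a\mid I\cap F(J)\bigr),
\end{equation}
provided that the conditioning event has positive probability.
\item The forecast $c^I$ is \textbf{coarse}: $c^I(J)$ depends on $J$ only through $F(J)$.
\end{enumerate}
\end{definition}

An assessment is \textbf{cursed-consistent} if it is a limit of cursed-plausible assessments whose profiles are fully mixed. This parallels consistency in \citet{KW}.

A conjecture $(s,c)$ at $I\in\mathcal I_n$ is \textbf{optimal} if $s$ maximizes
\begin{equation}\label{eq:objective}
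\hat s\ \longmapsto\ \sum_{h\in I}\mu[s,c](h\mid I)\,u_n(h,\hat s,c)
\end{equation}
over all plans $\hat s$. An assessment is \textbf{locally rational} if, at each $I\in\mathcal I_N$, the conjecture $(s^I,c^I)$ is optimal and $s^I(I)=\sigma(I)$. A cursed-consistent, locally rational assessment is a \textbf{sequential cursed equilibrium}.

\begin{theorem}[{\citealp[Theorem 2.4]{CL}}]\label{thm:main}
Every finite extensive game of perfect recall has a sequential cursed equilibrium.
\end{theorem}

\subsection{Proof of existence}\label{sec:proof}

Let $\mathcal Q\equiv\{(I,a):I\in\mathcal I_N,\ a\in A(I)\}$. We begin with the logit argument, which works for any continuous way of valuing actions.

\begin{lemma}\label{lem:logit}
Let $v$ be a continuous map from the fully mixed profiles to $[0,1]^{\mathcal Q}$. There are fully mixed profiles $\sigma^k$ with limits $\sigma^k\to\sigma$ and $v(\sigma^k)\to x$, such that for each $I\in\mathcal I_N$, the distribution $\sigma(I)$ is supported on the actions $a$ that maximize $x_{I,a}$.
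\end{lemma}

\begin{proof}
For $k\in\mathbb N$ and $y\in[0,1]^{\mathcal Q}$, define a fully mixed profile $\ell^k(y)$ by
\[
\ell^k(y)(a,I)\equiv\frac{\exp(k\,y_{I,a})}{\sum_{b\in A(I)}\exp(k\,y_{I,b})}.
\]
By Brouwer's theorem, $v\circ\ell^k$ has a fixed point $x^k$. Put $\sigma^k\equiv\ell^k(x^k)$, so that $v(\sigma^k)=x^k$, and take a subsequence along which $(\sigma^k,x^k)$ converges to some $(\sigma,x)$. If $x_{I,a}<x_{I,b}$, then $\sigma^k(a,I)\le\exp\bigl(k(x^k_{I,a}-x^k_{I,b})\bigr)\to0$.
\end{proof}

Now fix $I\in\mathcal I_n$. If $\sigma$ is fully mixed, every conditioning event in \eqref{eq:frequency} has positive probability, because some path meets both $I$ and $J$. No path meets a coarse set twice, so \eqref{eq:frequency} gives a distribution on $A(J)$. It therefore defines a coarse forecast $\gamma^I(\sigma)$, which is continuous in $\sigma$.

For a forecast $c$ and a history $h\in I$, let $p(h,c)$ be the product of the probabilities that $c$ gives to the moves of nature and the other players on the path to $h$. Let $p(I,c)\equiv\sum_{h\in I}p(h,c)$. If $s$ leads to $I$, then $\mu[s,c](h)=p(h,c)$, so $(s,c)$ is a conjecture exactly when $p(I,c)>0$.

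\begin{lemma}\label{lem:reach}
For every fully mixed $\sigma$, we have $p(I,\gamma^I(\sigma))\ge|H|^{-|H|}$.
\end{lemma}

\begin{proof}
Let $h$ be a most likely history in $I$ under $\sigma$. If the path to $h$ takes action $a$ at an information set $J$ of another mover, then
\[
\gamma^I(\sigma)(a,J)=\frac{\mu[\sigma](I\cap F(J)a)}{\mu[\sigma](I\cap F(J))}\ \ge\ \frac{\mu[\sigma](h)}{\mu[\sigma](I)}\ \ge\ \frac1{|H|}.
\]
The path has at most $|H|$ moves.
\end{proof}

For a forecast with $p(I,c)>0$, define the \textbf{value} of $a\in A(I)$ by
\[
V_{I,a}(c)\equiv\max_s W_{I,a}(s,c),\qquad\text{where}\quad W_{I,a}(s,c)\equiv\sum_{h\in I}\frac{p(h,c)}{p(I,c)}\,u_n\bigl((h,a),s,c\bigr).
\]
Since $W_{I,a}$ is affine in each $s(J)$, the maximum can be taken over the finitely many pure plans. Hence $V_{I,a}$ is continuous. It takes values in $[0,1]$.

\begin{lemma}\label{lem:plan}
Suppose that $p(I,c)>0$ and that $d\in\Delta(A(I))$ is supported on the actions $a$ that maximize $V_{I,a}(c)$. Then there is a plan $s$ that leads to $I$, has $s(I)=d$, and makes $(s,c)$ an optimal conjecture.
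\end{lemma}

\begin{proof}
The quantity $W_{I,a}(s,c)$ depends on $s$ only at information sets whose experience includes action $a$ at $I$. By perfect recall, these collections of information sets are disjoint for different $a$, and they contain neither $I$ nor an information set that precedes $I$. So a single plan $s$ can lead to $I$, play $d$ at $I$, and attain $V_{I,a}(c)$ for every $a$. The objective \eqref{eq:objective} is then
\[
\sum_a\hat s(a,I)\,W_{I,a}(\hat s,c)\ \le\ \max_aV_{I,a}(c),
\]
with equality at $\hat s=s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:logit} to $v_{I,a}\equiv V_{I,a}\circ\gamma^I$, which is well defined by Lemma~\ref{lem:reach}. Pass to a subsequence along which each $\gamma^I(\sigma^k)$ converges to a forecast $c^I$. By Lemma~\ref{lem:reach}, $p(I,c^I)>0$, so $x_{I,a}=V_{I,a}(c^I)$ by continuity. Lemma~\ref{lem:plan}, with $d=\sigma(I)$, now gives plans $s^I$ that lead to $I$ and make the assessment $\bigl(\sigma,(s^I,c^I)_I\bigr)$ locally rational. This assessment is the limit of the assessments $\bigl(\sigma^k,(s^I,\gamma^I(\sigma^k))_I\bigr)$, which are cursed-plausible because Definition~\ref{def:plausible} asks only that each plan $s^I$ lead to $I$. So it is also cursed-consistent.
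\end{proof}

\subsection{Existence with partial cursedness}\label{sec:partial}

Cohen and Li also let each player put weight $\chi\in[0,1]$ on her cursed conjecture and weight $1-\chi$ on the Bayesian one. Take fully mixed profiles $\sigma^k\to\sigma$. The profile and the sequence form a \textbf{$\chi$-SCE} if, for each $n\in N$ and $I\in\mathcal I_n$, the limits
\[
c^I\equiv\lim_k\gamma^I(\sigma^k),\qquad
\rho^I(h)\equiv\lim_k\frac{p(h,\gamma^I(\sigma^k))}{p(I,\gamma^I(\sigma^k))},\qquad
\beta^I(h)\equiv\lim_k\mu[\sigma^k](h\mid I)
\]
exist for all $h\in I$, and the maximum over all plans $s$ of
\begin{equation}\label{eq:chi}
\chi\sum_{h\in I}\rho^I(h)\,u_n(h,s,c^I)+(1-\chi)\sum_{h\in I}\beta^I(h)\,u_n(h,s,\sigma_{-n})
\end{equation}
is attained by a plan with $s(I)=\sigma(I)$.

\begin{theorem}[{\citealp[Theorem 2.11]{CL}}]\label{thm:chi}
Every finite extensive game of perfect recall has a $\chi$-SCE for each $\chi\in[0,1]$.
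\end{theorem}

Only the formula for the value of an action changes. The details are in Appendix~\ref{app:chi}.

\section{Discussion}\label{sec:discussion}

Some use of a fixed-point theorem is to be expected. In a simultaneous-move game without nature, $\gamma^I(\sigma)$ is the true profile of the opponents, so Theorem~\ref{thm:main} contains the existence theorem of \citet{Nash}.

The proof makes little use of the coarse sets. It works unchanged for any valid partition that is coarser than the information partition.

The method has two limitations. First, it does not find every equilibrium. If a lone player has two actions with equal payoffs, then every mixture is part of an SCE, but the construction yields only the uniform one. Second, it uses finiteness, both for compactness and in Lemma~\ref{lem:reach}. It says nothing about the games with infinite action sets for which Cohen and Li define a weaker concept.

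\appendix

\section{Proofs deferred from the main text}

\subsection{Proof of Proposition \ref{prop:coarse}}\label{app:coarse}

We write the inductive construction of Cohen and Li in closed form. Suppose that player $n$ moves at $h$ with menu $A_{l+1}$, having earlier faced menus $A_1,\dots,A_l$ and chosen $a_1,\dots,a_l$. Call $(n,A_1,a_1,\dots,A_l,a_l,A_{l+1})$ the \textbf{record} of $h$. Let $\mathcal F$ group the players' histories by record, and leave nature's histories as singletons.

Two histories with the same record have the same mover and menu. On both paths, the mover's $j$th history has record $(n,A_1,a_1,\dots,A_j)$ and is followed by $a_j$. So the two histories have the same experience with respect to $\mathcal F$, and $\mathcal F$ is valid.

Conversely, two of a player's histories that share a cell of a valid partition have the same menu, and the same experience with respect to that partition. Each cell determines its menu, so they have the same record. Thus $\mathcal F$ is coarser than every valid partition. \qed

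\subsection{Proof of Theorem \ref{thm:chi}}\label{app:chi}

Fix $I\in\mathcal I_n$. For a forecast $c$ with $p(I,c)>0$, a belief $\beta\in\Delta(I)$, and a profile $\tau$, let
\[
V^\chi_{I,a}(c,\beta,\tau)\equiv\max_s\Bigl[\chi\,W_{I,a}(s,c)+(1-\chi)\sum_{h\in I}\beta(h)\,u_n\bigl((h,a),s,\tau_{-n}\bigr)\Bigr].
\]
As before, the maximum can be taken over pure plans, so $V^\chi_{I,a}$ is continuous, with values in $[0,1]$. Apply Lemma~\ref{lem:logit} to
\[
v_{I,a}(\tau)\equiv V^\chi_{I,a}\bigl(\gamma^I(\tau),\ \mu[\tau](\cdot\mid I),\ \tau\bigr),
\]
and pass to a subsequence along which all the limits $c^I$ and $\beta^I$ exist. By Lemma~\ref{lem:reach}, $p(I,c^I)>0$. Hence $\rho^I(h)$ exists and equals $p(h,c^I)/p(I,c^I)$, and $x_{I,a}=V^\chi_{I,a}(c^I,\beta^I,\sigma)$.

The objective \eqref{eq:chi} is the average over $a$, with weights $s(a,I)$, of the bracketed expressions evaluated at $(c^I,\beta^I,\sigma)$. It is therefore at most $\max_a x_{I,a}$. As in Lemma~\ref{lem:plan}, the brackets depend on $s$ at disjoint collections of information sets after $I$. So one plan maximizes all of them and plays $\sigma(I)$ at $I$. This plan attains $\max_a x_{I,a}$. \qed

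\section{Existence of causal sequential cursed equilibrium}\label{app:causal}

In the causal variant \citep[Appendix F]{CL}, a player holds one conjecture for each action she might take. A \textbf{causal assessment} consists of a profile $\sigma$ and, for each $(I,a)\in\mathcal Q$, a conjecture $(s^{I,a},c^{I,a})$ specified only at the information sets met by paths through $Ia$.

Let $\sigma/(I,a)$ be $\sigma$ changed to play $a$ at $I$. Plausibility is defined as in Definition~\ref{def:plausible}, with two changes: the plan $s^{I,a}$ must also play $a$ at $I$, and the frequencies in \eqref{eq:frequency} are computed under $\mu[\sigma/(I,a)]$. A \textbf{causal SCE} is a causal assessment that is a limit of plausible ones with fully mixed profiles, and that satisfies
\begin{equation}\label{eq:causal}
W_{I,a}(s^{I,a},c^{I,a})=\max_{b\in A(I)}V_{I,b}(c^{I,b})\qquad\text{whenever }\sigma(a,I)>0.
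\end{equation}
Condition \eqref{eq:causal} is their local rationality condition in our notation. It is meaningful because $p(I,\cdot)$, $W_{I,a}$ and $V_{I,a}$ use only information sets met by paths through $Ia$.

\begin{theorem}
Every finite extensive game of perfect recall has a causal SCE.
\end{theorem}

\begin{proof}
If $\sigma$ is fully mixed, then every path through $Ia$ has positive probability under $\sigma/(I,a)$. So the modified frequencies define a coarse forecast $\gamma^{I,a}(\sigma)$, continuous in $\sigma$. The proof of Lemma~\ref{lem:reach}, with $\mu[\sigma/(I,a)]$ in place of $\mu[\sigma]$, gives $p(I,\gamma^{I,a}(\sigma))\ge|H|^{-|H|}$.

Apply Lemma~\ref{lem:logit} to $v_{I,a}\equiv V_{I,a}\circ\gamma^{I,a}$, and pass to a subsequence along which each $\gamma^{I,a}(\sigma^k)$ converges to some $c^{I,a}$. Then $p(I,c^{I,a})>0$ and $x_{I,a}=V_{I,a}(c^{I,a})$. Choose $s^{I,a}$ to lead to $I$, play $a$ there, and attain $V_{I,a}(c^{I,a})$. Condition \eqref{eq:causal} holds because $\sigma(I)$ is supported on the maximizers of $x_{I,a}$. The same plans, paired with the profiles $\sigma^k$ and the forecasts $\gamma^{I,a}(\sigma^k)$, give the required sequence of plausible causal assessments.
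\end{proof}

\end{document}
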